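\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\renewcommand{\Vec}{\operatorname{Vec}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\Zp}{\overline{\mathbb{Z}}_{(p)}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\ot}{\otimes}
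\newcommand{\av}{\operatorname{av}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[A Frobenius theorem for Hopf algebras]
{A Frobenius theorem for weakly group-theoretical Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimizu conjectured that the $n$th Frobenius-Schur indicator of the regular
representation of a semisimple Hopf algebra is divisible by $n$ whenever $n$
divides the dimension. For group algebras this is the theorem of Frobenius on
the equation $x^n=1$. We prove the conjecture for all weakly group-theoretical
Hopf algebras, in particular in all dimensions $p^aq^b$. We also determine
which integral weakly group-theoretical fusion categories of odd dimension have
the same property. The proof uses maximal isotropic subcategories, as in
\cite{DGNO1}, to express higher Gauss sums of a center through those of twisted
doubles of $p$-groups. The latter are handled by counting cyclic subgroups with
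signs.
\end{abstract}
\maketitle

\section{Introduction}

The ground field is $\BC$, and all groups acting on or grading categories are
finite. Divisibility is understood in the ring of all algebraic integers.

A fusion category is {\em integral} if its objects have integer
Frobenius-Perron dimensions. It is {\em weakly group-theoretical} if it is
Morita equivalent to a nilpotent fusion category \cite{ENO2}. A semisimple Hopf
algebra $H$ is called weakly group-theoretical if $\Rep(H)$ is. For an integral
fusion category $\C$ put
\[
\nu_n(\C)=\sum_V d(V)\,\nu_n(V),
\]
where $V$ runs over the simple objects, $d(V)$ is the dimension, and $\nu_n(V)$
is the $n$th Frobenius-Schur indicator \cite{KSZ,NS1}. Thus
$\nu_n(H):=\nu_n(\Rep(H))$ is the $n$th indicator of the regular
representation. It is an algebraic integer, and need not be real.

\subsection{Main results}

\begin{theorem}\label{intro1}
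Let $H$ be a weakly group-theoretical semisimple Hopf algebra. Then $\nu_n(H)$
is divisible by $\gcd(n,\dim H)$ for every $n\geq 1$.
\end{theorem}

For a group algebra $\BC G$ the number $\nu_n$ counts the solutions of $x^n=1$
in $G$, and the statement is a classical theorem of Frobenius. Shimizu
conjectured that $n$ divides $\nu_n(H)$ for every semisimple Hopf algebra $H$
and every divisor $n$ of $\dim H$, see \cite[Section 6]{Sh1} and \cite{Sh2}. In
these papers he checked several families of examples and obtained partial
results in the group-theoretical case. To our knowledge, the conjecture was open
even for Hopf algebras of prime power dimension.

Shimizu also observed that the statement fails for quasi-Hopf algebras. The
next theorem bounds the failure in terms of the Frobenius-Schur exponent
$\exp(\C)$, that is, the order of the twist of the center $\Z(\C)$.

\begin{theorem}\label{intro2}
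Let $\C$ be an integral weakly group-theoretical fusion category, and let $M$
be a common multiple of $\dim(\C)$ and $\exp(\C)$. Then
$\frac{M}{\dim(\C)}\,\nu_n(\C)$ is divisible by $\gcd(n,M)$ for every $n\geq1$.
\end{theorem}

In odd dimension this leads to a complete criterion.

\begin{theorem}\label{intro3}
For an integral weakly group-theoretical fusion category $\C$ of odd dimension
$m$ the following are equivalent:
\begin{enumerate}
\item[(i)] $n$ divides $\nu_n(\C)$ for every divisor $n$ of $m$,
\item[(ii)] $m$ divides $\nu_m(\C)$,
\item[(iii)] $\exp(\C)$ divides $m$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove Shimizu's conjecture for arbitrary semisimple Hopf algebras.
However, no semisimple Hopf algebra outside the class of Theorem~\ref{intro1}
is known. A counterexample to the conjecture would be an example of the kind
asked for in \cite[Question 2]{ENO2}.
\end{remark}

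\subsection{Interpretation in terms of groups and $3$-cocycles}

Let $\omega\in Z^3(G,\BC^\times)$. For $g\in G$ put
\begin{equation}\label{omega n}
\omega_n(g)=\prod_{i=0}^{n-1}\omega(g,g^i,g)\quad\text{if } g^n=1,
\qquad \omega_n(g)=0\quad\text{otherwise}.
\end{equation}
For the pointed category $\Vec_G^\omega$ and $M=|G|$, Theorem~\ref{intro2}
reads as follows.

\begin{corollary}
If $\omega_{|G|}(g)=1$ for all $g\in G$, then $\sum_{g\in G}\omega_n(g)$ is
divisible by $\gcd(n,|G|)$ for every $n\geq 1$.
\end{corollary}

Some hypothesis is needed. If $G$ has odd prime order $p$ and $\omega$ is not a
coboundary, then $\sum_g\omega_p(g)$ is a quadratic Gauss sum, of absolute value
$\sqrt p$.

\subsection{Idea of the proof}

The number $\nu_n(\C)$ is a higher Gauss sum of $\Z(\C)$, and we study it one
prime $p$ at a time. The method comes from the work of Drinfeld, Gelaki,
Nikshych, and Ostrik \cite{DGNO1}. They pass from an integral modular category
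of dimension $p^r$ to a twisted double of a $p$-group in two steps. First they
choose a maximal isotropic subcategory, and then they cancel what is left by
tensoring with a pointed modular category.

Our categories are not nilpotent and have no Sylow decomposition. We therefore
begin with a Brauer-type induction over the group attached to an isotropic
subcategory, and apply the two steps above to each term. The result is still
not a twisted double, since the $p$-group that appears may act on a metric group
of order prime to $p$. We show that its twists are nevertheless governed by a
$3$-cocycle. The cocycle is obtained by taking determinants, a device familiar
from proofs of Vafa's theorem \cite{E}.

It remains to treat $\sum_g\omega_n(g)$ for a $p$-group. Collecting the
generators of each cyclic subgroup, as one does for $\omega=1$, may give only
about half of the required power of $p$. The other half comes from two counts of
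cyclic subgroups. The first is in the tradition of P.~Hall \cite{Ha} and Hua
\cite{Hua}. In the second, subgroups are weighted by Legendre symbols.

Finally, to deduce Theorem~\ref{intro1} from Theorem~\ref{intro2} we need to know
that the exponent of $H$ divides $\dim H$, as Kashina conjectured \cite{Ka}. For
group-theoretical $H$ this is a recent theorem of Li \cite{Li}. We obtain what we
need from the same reduction to $p$-groups.

\subsection{Organization of the paper}

Section 2 collects background on indicators, crossed categories, Lagrangian
algebras, and permutation characters.

Section 3 deals with $p$-groups only. Its outcome is Theorem~\ref{pgroup}.

In Section 4 we develop the tools which localize a Gauss sum at a prime. The
$3$-cocycle is constructed in Proposition~\ref{cocycle}.

Section 5 contains the proofs of Theorems~\ref{intro1}--\ref{intro3}.

\section{Preliminaries}

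Throughout, $p$ is a prime. For a root of unity or a finite abelian group, the
subscripts $p$ and $p'$ denote the $p$-part and the prime-to-$p$ part. We write
$\Zp$ for the ring of algebraic integers with all primes other than $p$
inverted, and $\av_S(f)$ for the mean value of a function $f$ on a finite set
$S$.

\subsection{Indicators and Gauss sums}

Let $\O(\C)$ be the set of isomorphism classes of simple objects of $\C$.
Integral fusion categories always carry the spherical structure with positive
dimensions \cite[Propositions 8.23, 8.24]{ENO1}. For an integral modular category
$\B$ with twist $\theta$ put
\[
\gamma_n(\B)=\frac1{\dim(\B)}\sum_{X\in\O(\B)}d(X)^2\theta_X^n .
\]
By \cite[Theorem 4.1]{NS1}, $\dim(\C)\nu_n(V)$ is the trace of $\theta^n$ on the
object of $\Z(\C)$ induced from $V$. Summing over $V$ gives
\begin{equation}\label{nu}
\nu_n(\C)=\dim(\C)\,\gamma_n(\Z(\C)).
\end{equation}

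\subsection{Cocycles on cyclic groups}\label{cyclic}

The function \eqref{omega n} is a class function, and it depends only on the
cohomology class of $\omega$. We choose conventions so that, if $g^n=1$, every
simple object of $\Z(\Vec_G^\omega)$ lying over the class of $g$ has
$\theta^n=\omega_n(g)$.

Let $C=\gen g$ have order $m$. The group $H^3(C,\BC^\times)=H^4(C,\BZ)$ is
generated by the square of a generator of $H^2(C,\BZ)$, and
$\omega\mapsto\omega_m(g)$ identifies it with the group of $m$th roots of unity.
For $m\mid n$, $i\mid m$, and any integer $t$ one has
\begin{equation}\label{rules}
\omega_n(g)=\omega_m(g)^{n/m},\qquad
\omega_{m/i}(g^i)=\omega_m(g)^i,\qquad
\omega_n(g^t)=\omega_n(g)^{t^2}.
\end{equation}

\subsection{Isotropic subcategories and crossed categories}\label{crossed}

Let $(A,q)$ be a non-degenerate metric group with bilinear form $b$, and let
$\C(A,q)$ be the corresponding pointed modular category. A subgroup $I\subset A$
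is {\em isotropic} if $q|_I=1$, and {\em Lagrangian} if in addition
$I=I^\perp$. A fusion subcategory of a modular category is {\em isotropic} if the
twist is trivial on it. Such a subcategory has the form $\Rep(G)$.

\begin{definition}
An {\em admissible pair} $(\B,G)$ consists of an integral modular category $\B$
and an isotropic subcategory $\Rep(G)\subset\B$ whose centralizer has a pointed
modularization $\C(A,q)$. We call $A$ the metric group of the pair.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1]{Na}}]\label{natale}
If $\B$ is an integral weakly group-theoretical modular category and $\Rep(G)$
is a maximal isotropic subcategory, then $(\B,G)$ is admissible.
\end{theorem}

This applies to the center of any integral weakly group-theoretical category, by
\cite[Proposition 4.1]{ENO2}. We use the following standard facts about an
admissible pair, see \cite[Section 4.4]{DGNO2} and \cite{Ki,Mu}.

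\begin{enumerate}
\item[(a)] The de-equivariantization $\D=\bigoplus_{g\in G}\D_g$ of $\B$ is a
faithfully graded integral braided $G$-crossed category with $\D_1=\C(A,q)$. One
has $\B=\D^G$ and $\dim(\B)=|G|^2|A|$. The group $G$ acts on $(A,q)$.

\item[(b)] The group $A$ acts transitively on $\O(\D_g)$ with stabilizer
$(1-g)A$. Indeed, the crossed braiding shows that the stabilizer contains
$(1-g)A$, and $|\O(\D_g)|=|A^g|$. Every $X\in\O(\D_g)$ is fixed by $g$ and
has $d(X)^2=|(1-g)A|$. In particular, $|(1-g)A|$ is a square.

\item[(c)] For a subgroup $K\subset G$ put $\D_K=\bigoplus_{g\in K}\D_g$ and
$\B(K)=(\D_K)^K$. This is the category of local $\Fun(G/K)$-modules in $\B$, and
$(\B(K),K)$ is admissible with the same metric group. Every eigenvalue of the
twist of $\B(K)$ is an eigenvalue of the twist of $\B$.

\item[(d)] On the degree $g$ component of an equivariant object, the twist
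depends only on the $\gen g$-equivariant structure, and the double braiding with
$\pi\in\Rep(G)$ is given by $\pi(g)$.

\item[(e)] Let $I\subset A$ be a $G$-stable isotropic subgroup. The equivariant
objects supported on $I$ form an isotropic subcategory $\Rep(\tilde G)$, where
$\tilde G$ maps onto $G$ with kernel dual to $I$. The pair $(\B,\tilde G)$ is
admissible. Its metric group is $I^\perp/I$, on which $\tilde G$ acts through
$G$. We call this pair the {\em enlargement} of $(\B,G)$ by $I$.
\end{enumerate}

\subsection{Lagrangian algebras}

A {\em Lagrangian algebra} in $\B$ is a connected \'etale algebra $L$ with
$d(L)^2=\dim(\B)$, see \cite{DMNO}. The object of $\Z(\C)$ induced from $\be$ is
an example. The twist of $L$ is trivial, and the class of $L$ is fixed by the
normalized $S$-matrix \cite[Theorem 3.4]{KR}.

\begin{lemma}\label{lagr}
Let $(\B,G)$ be admissible and let $L\in\B$ be a Lagrangian algebra. Write the
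part of $L$ lying in $\Rep(G)$ as $\Fun(G/F)$. Then $L=\Ind_F^G L^0$ for a
Lagrangian algebra $L^0=\bigoplus_{f\in F}L^0_f$ in $\B(F)$, and
$d(L_f^0)=\sqrt{|A|}$ for all $f\in F$. The algebra $L^0_1$ is the sum of the
elements of a Lagrangian subgroup of $A$.
\end{lemma}

\begin{proof}
Take for $L^0$ the algebra $L$ regarded as a local $\Fun(G/F)$-module. It
contains no non-trivial irreducible $\pi\in\Rep(F)$. By $S$-invariance and (d),
$\sum_f d(L^0_f)\operatorname{tr}\pi(f)=0$ for every such $\pi$. Hence
$d(L^0_f)$ does not depend on $f$, and so equals $\sqrt{|A|}$. Finally, $L_1^0$ is
a connected \'etale algebra of this dimension in $\C(A,q)$.
\end{proof}

\subsection{Permutation characters}

For a $p$-group $P$ let $\Omega(P)$ be the ring of functions on $P$ spanned over
$\Zp$ by the permutation characters. The next lemma is the usual argument behind
Brauer's induction theorem.

\begin{lemma}\label{brauer}
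\begin{enumerate}
\item[(i)] A permutation character of $P$ of degree prime to $p$ is invertible
in $\Omega(P)$.
\item[(ii)] If $f$ is a class function on $P$ and $\phi\in\Omega(P)$, then
$\av_P(f\phi)$ is a $\Zp$-linear combination of the numbers $\av_Q(f)$, where
$Q\subset P$ is a subgroup.
\item[(iii)] If $f$ is a class function on a group $G$, then $\av_G(f)$ is a
$\Zp$-linear combination of the numbers $\av_{uQ}(f)$, where $u$ is a
$p'$-element and $Q$ is a $p$-subgroup centralizing $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) All values of such a character $\pi$ are prime to $p$, and $\pi$ is a root of
the polynomial $\prod_g(t-\pi(g))$. Part (ii) is Frobenius reciprocity.

(iii) We have $\av_G(f)=\sum_u|C_G(u)|^{-1}\sum_g f(ug)$, where $u$ runs over
representatives of the classes of $p'$-elements and $g$ runs over the
$p$-elements of $C_G(u)$. Let $P$ be a Sylow $p$-subgroup of $C_G(u)$ and let
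$\pi$ be the character of $C_G(u)/P$. It is non-zero exactly on the $p$-elements.
So the term of $u$ equals the mean of $f(ug)\pi(g)^{-1}$ over $g\in P$. Now apply
(i) and (ii).
\end{proof}

\section{Gauss sums of $3$-cocycles on $p$-groups}

In this section $P$ is a $p$-group and $v$ is the $p$-adic valuation on $\BZ$. The
{\em socle} of a non-trivial cyclic $p$-group is its subgroup of order $p$. We put
$\varepsilon=1$ if $p=2$ and $\varepsilon=0$ otherwise.

Recall that $P$ has a normal subgroup $E\cong(\BZ/p\BZ)^2$ unless it is cyclic,
dihedral, semidihedral, or generalized quaternion \cite[III.7]{Hu}. One can then
choose $E$ to contain any given central subgroup $D$ of order $p$. Indeed, if
$D\not\subset E$, replace $E$ by the product of $D$ and a central subgroup of
order $p$ contained in $E$.

\subsection{Counting cyclic subgroups}

\begin{lemma}\label{count}
Let $D\neq1$ be a cyclic subgroup of $P$ with $p^i$ conjugates. Let $\ell$ be an
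integer such that every cyclic subgroup containing $D$ has index at least
$p^\ell$. For $j\geq0$ let $N_j$ be the number of cyclic subgroups of order
$p^j|D|$ which contain a conjugate of $D$. Then
\[
v(N_j)\geq\min(j+i,\ \ell-\varepsilon).
\]
\end{lemma}

\begin{proof}
We use induction on $|P|$. A cyclic group contains at most one conjugate of $D$,
and normalizes it. So we may replace $P$ by $N_P(D)$ and $\ell$ by $\ell-i$, and
assume that $D$ is normal. If $D\subset C$, then $D^p$ lies in the Frattini
subgroup of $C$, so $C$ is cyclic if and only if $C/D^p$ is. Passing to $P/D^p$,
we may assume that $D$ is central of order $p$.

We may also assume that $j\geq1$ and $\ell>\varepsilon$. Then $P$ is not cyclic,
and for $p=2$ no cyclic subgroup of index $2$ contains $D$. Hence $D$ lies in a
normal subgroup $E\cong(\BZ/p\BZ)^2$.

Suppose first that $p$ is odd or $j\geq 2$. Any $y\in P$ acts on $E$ with
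$(y-1)^2=0$. Therefore $(ye)^p=y^p$ for all $e\in E$, provided that $p$ is odd or
$y$ is a square. Call a subgroup of order $p$ in $P/E$ {\em good} if $y^p$
generates $D$ for every lift $y$ of a generator. If $C\supset D$ is cyclic of
order $p^{j+1}$, then its image in $P/E$ is cyclic of order $p^j$ and has a good
socle.

Conversely, let $\bar C=\gen{xE}$ be any cyclic subgroup of $P/E$ with a good
socle. Each of the $p^2$ elements of $xE$ generates a cyclic subgroup of order
$p|\bar C|$ containing $D$, and this gives exactly $p$ subgroups. In particular
$\bar C$ has index at least $p^{\ell-1}$. Applying the induction hypothesis to
each conjugacy class of good subgroups, we get
$v(N_j)\geq1+\min(j-1,\ell-1-\varepsilon)$.

Now let $p=2$, $j=1$, and $D=\gen z$. We must show that the number of square
roots of $z$ is divisible by $4$. Those lying in $K=C_P(E)$ form a union of
cosets of $E$. So assume that $K\neq P$. If $x\notin K$, then $(xe)^2=x^2$ for
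$e\in D$ and $(xe)^2=x^2z$ for $e\in E\setminus D$. Moreover, $x^2\in E$ implies
$x^2\in D$. Thus the number of square roots of $z$ outside $K$ is twice the number
of involutions of $P/E$ outside $K/E$. We have $K\ne E$, since otherwise $P$
would be dihedral of order $8$. So $P/E$ and $K/E$ both have an odd number of
involutions, and we are done.
\end{proof}

\subsection{Counting with signs}

In this subsection $p$ is odd. We identify the group of $p$th roots of unity with
$\BF_p$.

\begin{definition}
A {\em quadratic function} on $P$ is a conjugation invariant map
$\varphi:\{z\in P\mid z^p=1\}\to\BF_p$ whose restriction to every elementary
abelian subgroup is a quadratic form. For a cyclic subgroup $C\neq1$ we let
$\sigma(C)\in\{0,\pm1\}$ be the Legendre symbol of $\varphi(z)$, where $z$ is any
generator of the socle of $C$.
\end{definition}

\begin{lemma}\label{signed}
Let $\varphi$ be a quadratic function on $P$. Suppose that every cyclic subgroup
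$C$ with $\sigma(C)\neq0$ has index at least $p^\ell$. Then for $r\geq1$ the sum
of $\sigma(C)$ over the cyclic subgroups of order $p^r$ has valuation at least
$\min(r,\ell)$.
\end{lemma}

\begin{proof}
We use induction on $r$, and assume that $\ell\geq1$. The subgroups with
non-central socle contribute a number of the required valuation, by
Lemma~\ref{count} with $i\geq1$ and $j=r-1$. It remains to consider subgroups
whose socle lies in the group $W$ of central elements of order dividing $p$. Let
$|W|=p^\rho$.

We may assume that $\varphi(z)\neq0$ for some $z\in W$. Then $P$ is not cyclic,
so $z$ lies in a normal subgroup $E\cong(\BZ/p\BZ)^2$. Suppose that $E$ is not
central, and take $e\in E\setminus\gen z$. The elements $ez^t$ are all conjugate,
so $\varphi(ez^t)$ does not depend on $t$. This is impossible, since it is a
polynomial of degree $2$ in $t$. Hence $E$ is central and $\rho\geq2$.

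If $r=1$, the remaining sum is congruent modulo $p$ to
$-\sum_{z\in W}\varphi(z)^{(p-1)/2}$. This vanishes, because the summand is a
polynomial of degree $p-1<\rho(p-1)$.

Let $r\geq2$. For $\bar y\in P/W$ with $\bar y^p=1$ put
$\bar\varphi(\bar y)=\varphi(y^p)$. On an elementary abelian subgroup of $P/W$
the map $\bar y\mapsto y^p$ is a homomorphism to $W$, as $p$ is odd. So
$\bar\varphi$ is a quadratic function on $P/W$. A cyclic subgroup $\bar C$ of
$P/W$ with $\sigma(\bar C)\neq0$ is the image of exactly $p^{\rho-1}$ cyclic
subgroups $C$. They have order $p|\bar C|$, their socle lies in $W$, and
$\sigma(C)=\sigma(\bar C)$. All non-zero terms of the remaining sum arise in this
way. The index of $\bar C$ is at least $p^{\ell-\rho+1}$. By induction the
remaining sum has valuation at least
$\rho-1+\min(r-1,\ell-\rho+1)\geq\min(r,\ell)$.
\end{proof}

Quadratic functions arise from $3$-cocycles as follows.

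\begin{lemma}\label{quadratic}
Let $\omega\in H^3(P,\BC^\times)$, and let $D_0$ be a normal cyclic subgroup of
order $p^s$ on which $\omega$ is trivial. For $\bar h\in P/D_0$ with $\bar h^p=1$
put $\varphi(\bar h)=\omega_{p^{s+1}}(h)\in\BF_p$ if the preimage of
$\gen{\bar h}$ is cyclic of order $p^{s+1}$, and $\varphi(\bar h)=0$ otherwise.
Then $\varphi$ is a quadratic function on $P/D_0$.
\end{lemma}

\begin{proof}
By \eqref{rules}, $\varphi$ is well defined. Let $\bar K\subset P/D_0$ be
elementary abelian, with preimage $K$. If $s=0$, then
$H^3(K,\BC^\times)=S^2K^*\oplus\Lambda^3K^*$. The second summand is trivial on
cyclic subgroups, and $\varphi|_K$ is the component of $\omega$ in the first.

Let $s\geq1$. We may assume that $K$ contains a cyclic subgroup $D\supset D_0$ of
order $p^{s+1}$. The group $K$ acts on $D$ by automorphisms of order dividing
$p$. These fix $D^p=D_0$ pointwise, so $D_0$ is central in $K$.

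Since $H^2(D_0,\BC^\times)=0$, the Lyndon-Hochschild-Serre spectral sequence
gives a homomorphism
\[
\xi:\ker\bigl(H^3(K,\BC^\times)\to H^3(D_0,\BC^\times)\bigr)\to
H^2(\bar K,\widehat{D_0}).
\]
It commutes with restriction to subgroups containing $D_0$, and its kernel
consists of the inflated classes. Consider the $p$th power maps in the extension
$K$ and in the central extension defined by $\xi(\omega)$. As $p$ is odd, they
are homomorphisms
\[
\alpha:\bar K\to D_0\ot\BF_p,\qquad\beta:\bar K\to\widehat{D_0}\ot\BF_p .
\]
Their targets are dual lines, so $(\alpha,\beta)$ is a quadratic form on $\bar K$.

We claim that $\varphi=\kappa\,(\alpha,\beta)$ for a constant $\kappa$. If
$\alpha(\bar h)=0$, both sides vanish at $\bar h$. Otherwise $C=\gen h$ has
order $p^{s+1}$ and contains $D_0$. Then $\varphi(\bar h)$ and
$(\alpha(\bar h),\beta(\bar h))$ are the values at $\omega|_C$ of two linear
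functionals on the group $\ker(H^3(C,\BC^\times)\to H^3(D_0,\BC^\times))$ of
order $p$. The second one is non-zero, because inflation from $C/D_0$ to $C$ is
trivial by \eqref{rules}. Both are defined in terms of the pair
$(C,h)\cong(\BZ/p^{s+1}\BZ,1)$ alone. So their ratio does not depend on $h$.
\end{proof}

\subsection{The divisibility theorem}

The prime $p$ is again arbitrary.

\begin{theorem}\label{pgroup}
Let $\omega\in H^3(P,\BC^\times)$. Suppose that $|P|$ divides $p^a$ and that
$\omega_{p^a}(g)=1$ for all $g\in P$. Let $p^k=\gcd(n,p^a)$. Then
$p^{a-k}\av_P(\omega_n)$ is an algebraic integer.
\end{theorem}

\begin{proof}
If $k=a$, then $\omega_n=1$. Otherwise, after replacing $\omega$ by a power prime
to $p$, we may assume that $n=p^k$. Write $|P|=p^{a-\delta}$. Call a number
{\em negligible} if it is $p^{k-\delta}$ times an algebraic integer. We must show
that $\sum_g\omega_n(g)$ is negligible. The number of solutions of $g^n=1$ is
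negligible by the theorem of Frobenius. So it suffices to treat
$\sum_{g^n=1}(\omega_n(g)-1)$.

Say that a cyclic subgroup $C$ has {\em type} $(c,r)$ if $|C|=p^c$ and
$\omega|_C$ has order $p^r$. Only types with $c\leq k<c+r$ contribute. Fix such a
type which occurs in $P$, and put
\[
s=c-r,\qquad e=c+r-k,\qquad\text{so that }1\leq e\leq r.
\]
We show that the generators of the subgroups of this type give a negligible sum.

For $C$ of type $(c,r)$ and $0\le t\le r$ let $C_t\subset C$ be the subgroup of
order $p^{s+t}$. By \eqref{rules} it has type $(s+t,t)$, and for a generator $g$
of $C$
\begin{equation}\label{descend}
\omega_n(g)=\omega_{|C_e|}\bigl(g^{p^{r-e}}\bigr)
\end{equation}
is a primitive $p^e$th root of unity. Conversely, a cyclic subgroup containing
one of type $(s+1,1)$ has type $(s+r',r')$ for some $r'$. Our hypothesis gives
$s+2r'\leq a$ and $s+2r\leq a$, whence $s+r'\leq a-r$. Thus
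\begin{equation}\label{index}
\text{a cyclic subgroup containing one of type $(s+1,1)$ has index}\geq
p^{r-\delta}.
\end{equation}
Let $N$ be the number of subgroups of type $(c,r)$. Grouping them according to
$C_1$ and using Lemma~\ref{count}, we get $v(N)\geq r-1-\delta$. Hence
\begin{equation}\label{number}
v(p^{c-1}N)\geq k-\delta+e-2 .
\end{equation}
In particular, for $e\geq2$ the terms $-1$ have a negligible sum.

\smallskip
{\em Case 1: $p$ is odd and $e\geq2$, or $p=2$ and $e\geq4$.} Here $1+p^{e-1}$ is
a square modulo $p^e$. By \eqref{rules}, the sum of $\omega_n$ over the generators
of each $C$ is zero.

\smallskip
{\em Case 2: $p=2$ and $e=1$.} Every term $\omega_n(g)-1$ equals $-2$, and
\eqref{number} suffices.

\smallskip
{\em Case 3: $p=2$ and $e\in\{2,3\}$.} The value $\zeta_C=\omega_n(g)$ does not
depend on the generator $g$. Let $N_\zeta$ be the number of $C$ with
$\zeta_C=\zeta$. By \eqref{descend} and \eqref{rules}, $\zeta_C$ is determined by
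$C_e$ and $\zeta_C^2$ is determined by $C_{e-1}$. So Lemma~\ref{count} and
\eqref{index} give
\[
v(N_\zeta)\geq r-e-\delta,\qquad v(N_\zeta+N_{-\zeta})\geq r-e+1-\delta .
\]
It follows that $v(N_\zeta-N_{-\zeta})\geq r-e+1-\delta$. Since $c+r-e=k$, the sum
$2^{c-1}\sum_\zeta N_\zeta\zeta$ is negligible.

\smallskip
{\em Case 4: $p$ is odd and $e=1$.} Let $\sigma(C)$ be the Legendre symbol of
$\omega_n(g)\in\BF_p$, and let $\mathfrak g$ be the quadratic Gauss sum of
$\BF_p$. The generators of $C$ contribute $p^{c-1}(\sigma(C)\mathfrak g-p)$. The
number $p^cN$ is negligible by \eqref{number}. So it is enough to show that
$v(\sum_C\sigma(C))\geq r-\delta$.

Group the subgroups $C$ according to the conjugacy class of $D_0=C_0$, and let
$p^i$ be the size of this class. Let $\varphi$ be the quadratic function on
$N_P(D_0)/D_0$ given by Lemma~\ref{quadratic}. A cyclic subgroup of this quotient
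with non-zero sign has a cyclic preimage, since $D_0$ lies in the Frattini
subgroup of the preimage. Thus the subgroups $C$ with $C_0=D_0$ correspond to the
cyclic subgroups of order $p^r$ with non-zero sign, and the signs agree by
\eqref{descend}. By \eqref{index}, Lemma~\ref{signed} applies with
$\ell=r-\delta-i$. So the class of $D_0$ contributes a number of valuation at
least $i+\min(r,r-\delta-i)=r-\delta$.
\end{proof}

\section{Localization of Gauss sums at a prime}

In this section $(\B,G)$ is an admissible pair, and we use the notation of
\ref{crossed}.

\subsection{Decomposition of a Gauss sum}

Let $x\in G$ and $X\in\O(\D_x)$. Since $X$ is fixed by $x$, it lifts to a simple
object of $\B(\gen x)$. The lifts form a torsor over the characters $\chi$ of
$\gen x$, and $\chi$ multiplies the twist by $\chi(x)$. If $x^n=1$, the twists of
all lifts have the same $n$th power, which we denote by $\theta_X^{[n]}$. Let
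$w_n(x)$ be the mean of $\theta^{[n]}_X$ over $\O(\D_x)$ if $x^n=1$, and put
$w_n(x)=0$ otherwise. This is a class function on $G$. Its restriction to a
subgroup $K$ is the function attached to $(\B(K),K)$.

\begin{lemma}\label{sectors}
For every conjugation invariant subset $S\subset G$ one has
\[
\frac1{\dim(\B)}\sum_X d(X)^2\theta_X^n=\frac1{|G|}\sum_{x\in S}w_n(x),
\]
where $X$ runs over the simple objects of $\B$ supported on $S$. In particular,
$\gamma_n(\B)=\av_G(w_n)$.
\end{lemma}

\begin{proof}
The regular object $\bigoplus d(X)X$ of $\B$ is induced from the regular object
of $\D$. So its component of degree $x$, viewed as a $\gen x$-equivariant object,
contains each lift of each $Y\in\O(\D_x)$ with multiplicity $[G:\gen x]\,d(Y)$.
By (b) and (d), the trace of $\theta^n$ on this component is $|G||A|\,w_n(x)$.
\end{proof}

\subsection{Primary parts of twists}

\begin{lemma}\label{primary}
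Let $x=gu$, where $g$ is a $p$-element and $u$ is a $p'$-element commuting with
$g$, and let $x^n=1$. Then the following multisets coincide:
\begin{align*}
\{(\theta_X^{[n]})_p\mid X\in\O(\D_x)\}&=\{(\theta_Y^{[n]})_p\mid Y\in\O(\D_g)^u\},\\
\{(\theta_X^{[n]})_{p'}\mid X\in\O(\D_x)\}&=\{(\theta_Y^{[n]})_{p'}\mid Y\in\O(\D_u)^g\}.
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $G=\gen x$. Let $V$ be the vector space with basis $\O(\B)$,
and let $T$ be the diagonal matrix of twists. By the congruence theorem
(\cite{NS2}, \cite[Theorem II]{DLN}), suitable scalar multiples of $S$ and $T$
define a representation of $SL_2(\BZ/N\BZ)$ on $V$ for some $N$. We take $N$
divisible by $|G|$.

For $y,z\in G$ let $V(y,z)$ consist of the vectors of degree $y$ on which
tensoring with every character $\chi$ of $G$ acts by $\chi(z)$. By (d), $S$
interchanges tensoring with $\chi$ and multiplication by $\chi(\deg)$, up to
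inversion, and $T$ conjugates the former to the product of the two. Hence
$SL_2(\BZ/N\BZ)$ permutes the spaces $V(y,z)$ through its linear action on
$G\times G$.

The group $SL_2(\BZ/N\BZ)$ is the product of a factor at $p$ and a factor away
from $p$. The component of $S$ in the second factor maps $V(x,1)$ onto
$V(g,u^{\pm1})$, and it commutes with the $p$-part $T_p$ of $T$. So $T_p^n$ has the
same eigenvalues on these two spaces.

Now suppose that $y$ and $z$ generate $G$. If $Y\in\O(\D_y)$ is not fixed by $z$,
then the simple objects of $\B$ over its orbit are fixed by a character $\chi$
with $\chi(z)\neq1$, and they do not contribute to $V(y,z)$. If $Y$ is fixed by
$z$, its lifts contribute one basis vector, on which $T^n$ acts by
$\theta_Y^{[n]}$. This proves the first equality. The second follows by
interchanging the two factors.
\end{proof}

\subsection{Maximal isotropic subgroups}

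The first assertion of the next lemma is a version for metric groups of
\cite[Proposition 6.1 and Theorem 4.8]{DGNO1}. As in that paper, integrality is
needed for $p=2$.

\begin{lemma}\label{reduced}
Suppose that $G=Q\rtimes\gen u$, where $Q$ is a $p$-group and $u$ is a
$p'$-element. Suppose that $A_p$ has a Lagrangian subgroup but no non-zero
$G$-stable isotropic subgroup. Then $Q$ acts trivially on $A_p$. The subgroup
$A_0=A_p^u$ satisfies $|A_0|^2\leq|A_p|$, and $q^p=1$ on $A_0$.
\end{lemma}

\begin{proof}
All orthogonal complements are taken in $A_p$. Let $J\subset A_p$ be maximal among
the $G$-stable subgroups on which $b$ is trivial. Then $q|_J$ is an invariant
character with values $\pm1$, and its kernel is zero. So $|J|\leq2$.

Put $\bar A=J^\perp/J$. The subgroups $[\bar A,Q]$ and $\bar A^Q$ are $G$-stable
and orthogonal to each other. By maximality of $J$ their intersection is zero. As
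$Q$ is a $p$-group, this forces $[\bar A,Q]=0$. So for $g\in Q$ and $a\in J^\perp$
we have $ga-a\in J$ and $q(a)=q(ga)=q(a)q(ga-a)$, whence $ga=a$. It follows that
$(1-g)A_p=(A_p^g)^\perp\subset J$. By (b) the order of this group is a square, so
$g$ acts trivially.

We have an orthogonal decomposition $A_p=A_0\oplus A'$ with $A'=(1-u)A_p$. A
$u$-stable subgroup of $A'$ has no non-trivial $u$-invariant characters. The form
$b$ is trivial on the $p$-torsion subgroup of $pA'$, so $q$ is a character there,
and this subgroup is isotropic. Hence $pA'=0$. Then $q^p$ is a character of $A'$,
and so it is trivial.

Let $\Lambda\subset A_p$ be Lagrangian. Since $G$ acts trivially on $A_0$, we have
$\Lambda\cap A_0=0$. Therefore $|A_0|\leq|A_p/\Lambda|=\sqrt{|A_p|}$. Taking
complements gives $\Lambda+A'=A_p$. So every value of $q$ on $A_0$ is inverse to a
value of $q$ on $A'$.
\end{proof}

\subsection{Reconstruction of a $3$-cocycle}

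If $A=0$, then $\B$ is the center of some $\Vec_G^\omega$ by
\cite[Theorem 4.5]{DGNO1}. The next proposition retains the part of this
conclusion that we need, under a weaker assumption.

\begin{proposition}\label{cocycle}
Suppose that $G=P\times\gen u$, where $P$ is a $p$-group acting trivially on
$A_p$, and $u$ is a $p'$-element with $A_p^u=0$. Then there is a class
$\omega\in H^3(P,\BC^\times)$ such that for all $n\geq 1$:
\begin{enumerate}
\item[(i)] if $g\in P$ and $g^n=1$, then $(\theta_X^{[n]})_p=\omega_n(g)$ for every
$X$ in the non-empty set $\O(\D_g)^u$,
\item[(ii)] there is $\phi\in\Omega(P)$ with $w_n(ug)=\omega_n(g)\phi(g)$ for all
$g\in P$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $\O(\D_g)^u$ is non-empty by Lemma~\ref{primary}.

\smallskip
{\em Step 1: a graded subcategory.} By (b), for a simple object $X$ of $\D_P$ and
$a\in A_{p'}$ the object $X\ot a\ot X^*$ lies in $\C(A_{p'},q)$. Hence, by
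\cite{GN}, $\D_P$ has a faithful grading with trivial component $\C(A_{p'},q)$.
The grading group $\Pi$ is an extension of $P$ by $A_p$. The element $u$ acts on
the $p$-group $\Pi$, trivially on $P$ and without non-zero fixed points on $A_p$.
So $\Pi^u$ maps isomorphically onto $P$. The components indexed by $\Pi^u$ form a
$P$-stable fusion subcategory $\F=\bigoplus_{g\in P}\F_g$. It contains all
$u$-fixed simple objects of $\D_P$, and $m=\dim(\F_1)$ is prime to $p$.

The number $(\theta_X^{[n]})_p$ is the same for all $X\in\O(\F_g)$. Indeed,
$A_{p'}=A_{p'}^g\oplus(1-g)A_{p'}$, so any two such objects differ by some
$a\in A_{p'}^g$. This $a$ lifts to an invertible object of $\B(\gen g)$ of order
prime to $p$. The twist of the lift and its double braidings have order prime to
$p$.

\smallskip
{\em Step 2: the cocycle.} Choose a decomposition $\BC^\times=\mu_{p'}\times U$,
where $\mu_{p'}$ is the group of roots of unity of order prime to $p$. Let $f$ be
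an automorphism of a vector space whose dimension $d$ is prime to $p$. Define
$\Delta(f)\in U$ as the unique $d$th root of the $U$-component of $\det f$. Then
$\Delta$ is multiplicative and conjugation invariant, and
$\Delta(f\ot\mathrm{id})=\Delta(f)$.

Being integral, $\F$ is the representation category of a quasi-Hopf algebra
\cite[Theorem 8.33]{ENO1}. So we can regard its objects as vector spaces and its
associativity constraint as an automorphism $\Phi_{X,Y,W}$ of $X\ot Y\ot W$. Put
$R_x=\bigoplus_{X\in\O(\F_x)}d(X)X$. Call an object {\em regular of degree $x$} if
it is a multiple of $R_x$ by a number prime to $p$. Since $d(R_x)=m$ and
$R_x\ot R_y\cong mR_{xy}$, regular objects have dimension prime to $p$ and are
closed under tensor product. Set
\[
\omega(x,y,z)=\Delta(\Phi_{X,Y,W}),
\]
where $X,Y,W$ are regular of degrees $x,y,z$. By naturality this does not depend
on the choices. By the pentagon axiom $\omega$ is a $3$-cocycle. We use it as the
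associativity constraint of $\Vec_P^\omega$, replacing it by its inverse if the
convention of \ref{cyclic} requires this.

\smallskip
{\em Step 3: comparison of twists.} Let $C=\gen g$ and let $X$ be a
$C$-equivariant regular object of degree $x\in C$. The crossed braiding gives $X$
a half-braiding with $\bigoplus_{y\in C}\F_y$. Evaluate it on a regular object of
degree $y$, compose with the flip of vector spaces, and apply $\Delta$. We get a
number $\rho_X(y)$.

Applying $\Delta$ to the axiom of a half-braiding shows that $(x,\rho_X)$ is an
invertible object $[X]$ of $\Z(\Vec_C^\omega)$. Applying it to the formula for the
half-braiding of a tensor product shows that $[X\ot X']=[X]\ot[X']$. Also,
$\Delta$ sends the double braiding of $X$ and $X'$ to that of $[X]$ and $[X']$. By
the balancing axiom, the ratio
\[
\eta(X)=\Delta(\theta_X)/\theta_{[X]}
\]
is therefore multiplicative in $X$. If $X$ has degree $1$, then $\theta_X$ has
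order prime to $p$ and $\theta_{[X]}=1$, so $\eta(X)=1$.

Now let $X$ be $R_g$ with any $C$-equivariant structure. Then
$\eta(X)^n=\eta(X^{\ot n})=1$, and hence
$\Delta(\theta_X^n)=\theta_{[X]}^n=\omega_n(g)$. By Step 1, all eigenvalues of
$\theta_X^n$ have the same $p$-part, which must equal $\Delta(\theta_X^n)$. This
proves (i).

\smallskip
{\em Step 4: proof of} (ii). If $u^n\neq1$, take $\phi=0$. Otherwise let
$\mathcal Y=\O(\D_u)$ and
\[
\phi(g)=\frac1{|\mathcal Y^g|}\sum_{Y\in\mathcal Y^g}(\theta_Y^{[n]})_{p'} .
\]
The required formula follows from (i) and Lemma~\ref{primary}. The action of $P$
on $\mathcal Y$ preserves $\theta^{[n]}$, so the sum is a linear combination of
permutation characters with roots of unity as coefficients. The number
$|\mathcal Y|=|A^u|$ is prime to $p$. So $\phi\in\Omega(P)$ by
Lemma~\ref{brauer}(i).
\end{proof}

\section{Weakly group-theoretical categories and Hopf algebras}

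We now prove the results announced in the introduction.

\subsection{Fusion categories}

\begin{proof}[Proof of Theorem \ref{intro2}]
Fix $p$. Let $p^a$ be the largest power of $p$ dividing $M$, and let
$p^k=\gcd(n,p^a)$. Put $\B=\Z(\C)$. By \eqref{nu} we must show that
$\gamma_n(\B)\in p^{k-a}\Zp$. For $k=0$ this holds because $\nu_n(\C)$ is an
algebraic integer. So assume that $p$ divides $n$ and $M$.

Choose an admissible pair $(\B,G)$ by Theorem~\ref{natale}. Its metric group has
a Lagrangian subgroup by Lemma~\ref{lagr}. By Lemmas~\ref{sectors} and
\ref{brauer}(iii), it suffices to prove that
\begin{equ}{}\end{equ}
\begin{equation}\label{goal}
\av_{uQ}(w_n)\in p^{k-a}\Zp
\end{equation}
for a $p'$-element $u$ and a $p$-subgroup $Q$ centralizing it. Replace the pair by
$(\B(K),K)$, where $K=Q\times\gen u$.

By Lemma~\ref{sectors}, the left side of \eqref{goal} is the mean of $\theta_X^n$,
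with weights $d(X)^2$, over one component of the grading of $\B(K)$ by $K/Q$. This
grading is determined by the subcategory $\Rep(K/Q)$. So the mean does not change
under enlargement by a $p$-subgroup, if we replace $Q$ by its preimage and $u$ by
a lift of order prime to $p$. Neither does it change if we tensor the category
with a modular category on which $\theta^n=1$.

First enlarge by a maximal $K$-stable isotropic subgroup of $A_p$. We get a group
$Q_1\rtimes\gen u$ and a metric group, again denoted by $A$, to which
Lemma~\ref{reduced} applies. The number $|Q_1|^2|A_p|$ divides $\dim(\C)^2$, so
$|Q_1||A_0|\leq p^a$, where $A_0=A_p^u$.

Next, as in \cite[Theorem 6.5]{DGNO1}, tensor with $\M=\C(A_0,q^{-1})$. This is
allowed because $q^p=1$ on $A_0$ and $p$ divides $n$. The new metric group is
$A\oplus A_0$, and the diagonal copy of $A_0$ is a stable isotropic subgroup.
Enlarge by it. We arrive at a group $Q_2\rtimes\gen u$ with
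$|Q_2|=|Q_1||A_0|\leq p^a$. On the $p$-part of the resulting metric group, $Q_2$
acts trivially and $u$ has no non-zero fixed points. By (c), the $p$-part of every
twist that occurs still has order dividing $p^a$.

Let $P=C_{Q_2}(u)$. The $p'$-part of any element of $uQ_2$ is conjugate to $u$,
so $\av_{uQ_2}(w_n)=\av_{uP}(w_n)$. Apply Proposition~\ref{cocycle} to
$P\times\gen u$. Part (i), with $p^a$ in place of $n$, gives $\omega_{p^a}=1$ on
$P$. By part (ii) and Lemma~\ref{brauer}(ii), $\av_{uP}(w_n)$ is a $\Zp$-linear
combination of the numbers $\av_{P'}(\omega_n)$ for subgroups $P'\subset P$. Each
of them lies in $p^{k-a}\Zp$ by Theorem~\ref{pgroup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro3}]
Theorem~\ref{intro2} with $M=m$ shows that (iii) implies (i), and (i) contains
(ii). Assume (ii). Then $\gamma=\gamma_m(\Z(\C))$ is an algebraic integer by
\eqref{nu}. The unit is the only self-dual simple object of $\Z(\C)$
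\cite[Corollary 8.2]{NS1}. So $m^2\gamma\equiv1\pmod 2$, and $\gamma\neq0$. Every
Galois conjugate of $\gamma$ is a weighted mean of roots of unity. Hence
$|\gamma|=1$, and $\theta_X^m=\theta_\be^m=1$ for all $X$.
\end{proof}

\begin{remark}
The implication (ii)$\Rightarrow$(iii) does not use weak group-theoreticity. Thus
in odd dimension Shimizu's conjecture implies Kashina's. Oddness cannot be
dropped: for $\Vec_{\BZ/2\BZ}^\omega$ with non-trivial $\omega$ one has $\nu_2=0$,
while the exponent is $4$.
\end{remark}

\subsection{Hopf algebras}

It remains to check that $M=\dim H$ is allowed in Theorem~\ref{intro2}. We do this
by reducing to a factorized $p$-group, which is the situation studied by Li
\cite{Li}.

\begin{proposition}\label{exponent}
If $H$ is a weakly group-theoretical semisimple Hopf algebra, then
$\exp(\Rep(H))$ divides $\dim H$.
\end{proposition}

\begin{proof}
Let $m=\dim H$ and $\B=\Z(\Rep(H))$. The category $\B$ contains two Lagrangian
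algebras $L_1$ and $L_2$, induced from the trivial representations of $H$ and
$H^*$. As an $H$-module, $L_2$ is free of rank one. So
$\Hom_\B(L_1,L_2)=\BC$ by adjunction.

Choose an admissible pair $(\B,G)$, and note that $|G|$ divides $m$. Let $F_i$,
$L_i^0$, and $\Lambda_i$ be the subgroup of $G$, the algebra, and the Lagrangian
subgroup of $A$ attached to $L_i$ by Lemma~\ref{lagr}. The algebras $\Fun(G/F_i)$
have only the unit in common, so $G=F_1F_2$. Fix a prime $p$. There are Sylow
$p$-subgroups $P_i\subset F_i$ such that $P=P_1P_2$ is a Sylow subgroup of $G$
\cite[VI.4.6]{Hu}. Then $E_0=P_1\cap P_2$ is a Sylow subgroup of $E=F_1\cap F_2$.

Let $(\B(P),\tilde P)$ be the enlargement of $(\B(P),P)$ by a maximal $P$-stable
isotropic subgroup $I\subset A_p$. By Lemma~\ref{reduced} with $u=1$, its metric
group has order prime to $p$. So $|\tilde P|$ is the $p$-part of $m$. Let
$\omega\in H^3(\tilde P,\BC^\times)$ be given by Proposition~\ref{cocycle} with
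$u=1$.

By Lemma~\ref{lagr}, the connected \'etale algebras
\[
L_i'=\Ind_{P_i}^P\Bigl(\bigoplus_{f\in P_i}L^0_{i,f}\Bigr)
\]
have dimension $|P|\sqrt{|A|}$, and so are Lagrangian in $\B(P)$. Write the part
of $L_i'$ lying in $\Rep(\tilde P)$ as $\Fun(\tilde P/\tilde F_i)$. For each
$x\in\tilde F_i$, Lemma~\ref{lagr} provides a non-zero object of degree $x$ with
trivial twist. By Proposition~\ref{cocycle}(i), $\omega$ is trivial on every cyclic
subgroup of $\tilde F_i$.

We claim that $\tilde P=\tilde F_1\tilde F_2$. For $a\in\Lambda_1\cap\Lambda_2$
let $\mathcal H_a$ be the line of morphisms between the copies of $a$ in
$L^0_{1,1}$ and $L^0_{2,1}$. For a subgroup $W\subset\Lambda_1\cap\Lambda_2$ put
$\mathcal H(W)=\bigoplus_{a\in W}\mathcal H_a$. The multiplications in $L_1^0$ and
$L_2^0$ make $\mathcal H(W)$ a commutative twisted group algebra of $W$. Thus it
is the algebra of functions on a set with $|W|$ elements.

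Take $W=(\Lambda_1\cap\Lambda_2)_p$. Then $E$ acts on $\mathcal H(W)$ by algebra
automorphisms. By Mackey's formula, $\mathcal H(W)^E$ embeds in
$\Hom_\B(L_1,L_2)=\BC$. So $E$ acts transitively on a set of $p$-power
cardinality, and then so does its Sylow subgroup $E_0$. Hence
$\mathcal H(W\cap I)^{E_0}=\BC$. By Mackey's formula again, this is the space of
morphisms from $\Fun(\tilde P/\tilde F_1)$ to $\Fun(\tilde P/\tilde F_2)$. The
claim follows.

Let $C\subset\tilde P$ be cyclic. By symmetry we may assume that
$C\cap\tilde F_2\subset C\cap\tilde F_1$. Then
\[
|C|=[C:C\cap\tilde F_2]\,|C\cap\tilde F_1\cap\tilde F_2|
\leq[\tilde P:\tilde F_2]\,|\tilde F_1\cap\tilde F_2|=|\tilde F_1| .
\]
The order of $\omega|_C$ is at most $[C:C\cap\tilde F_1]\leq[\tilde P:\tilde F_1]$.
By \eqref{rules}, it follows that $\omega_m=1$ on $\tilde P$.

By Proposition~\ref{cocycle}(i), the $p$-part of $\theta^m$ is trivial on $\B(P)$.
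So $(\theta_X^{[m]})_p=1$ for all $X\in\O(\D_g)$ whenever $g\in G$ is a
$p$-element. By Lemma~\ref{primary} the same holds for all $g\in G$. As $p$ was
arbitrary, $\theta^m=1$ on $\B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro1}]
Apply Theorem~\ref{intro2} to $\Rep(H)$ with $M=\dim H$, as
Proposition~\ref{exponent} permits.
\end{proof}

\begin{corollary}
Shimizu's conjecture holds for all group-theoretical Hopf algebras. It holds for
all semisimple Hopf algebras of dimension $p^aq^b$ or $pqr$, where $p,q,r$ are
distinct primes.
\end{corollary}

\begin{proof}
These Hopf algebras are weakly group-theoretical, see
\cite[Theorems 1.6 and 9.2]{ENO2}.
\end{proof}

\end{document}
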